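# The regular representation of the quantum queer supergroup: all odd generators, the integral form, and a canonical basis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Du, Gu, Li and Wan realized $U_v(\mathfrak q_n)$ over $\mathbb Q(v)$ by a basis $A(\mathbf j)$, with multiplication formulas for the even generators and one odd generator. We give closed formulas in the same basis for all odd generators, and for even and odd root vectors of every root, with no condition on $A$. We extend the realization to Lusztig's integral form and to the modified form. We then construct a bar involution and a canonical basis of the modified form, which projects onto canonical bases of all queer $v$-Schur superalgebras.

## 1. Introduction

Let $U=U_v(\mathfrak q_n)$, $n\ge2$, be Olshanski's quantum queer supergroup [Ol]. It has even generators $K_i^{\pm1},E_h,F_h$ and odd generators $K_{\bar i},E_{\bar h},F_{\bar h}$, where $1\le i\le n$ and $1\le h<n$.

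**Previous results.** Beilinson, Lusztig and MacPherson [BLM] realized quantum $\mathfrak{gl}_n$ through $v$-Schur algebras. They obtained multiplication formulas for all generators, a modified algebra, and a canonical basis of that algebra. Fu [Fu] treated the integral form. For $\mathfrak q_n$ at $v=1$, a realization is due to Gu, Li and Lin [GLL].

The main theorem of Du, Gu, Li and Wan [DGLW, 1.4] gives a basis $A(\mathbf j)$ of $U$ over $\mathbb Q(v)$ and the action of $K_i^{\pm1},E_h,F_h,K_{\bar n}$ on it. For the other $3(n-1)$ odd generators, the formulas of [DGLW0, DGLW] either assume the "SDP condition" on $A$ or contain undetermined lower terms. The general case is left open in [DGLW, 1.5]. Du, Lin and Zhou [DLZ] gave a related model by $v$-differential operators, based on $K_{\bar1}$.

For the integral form, PBW and monomial bases are known [DW1, DLZ, CLZ]. Chen, Li and Zhu [CLZ] gave a presentation and proved surjectivity onto the integral Schur superalgebras. Fu and Sun [FS] gave presentations of the modified form and of the Schur superalgebras over any commutative ring. A canonical basis theory is announced as future work in [DGLW, 1.6]; we know of no published construction.

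**New results.** Precise statements are in Section 3.

* **Theorem A** gives closed multiplication formulas for all generators and all $A$. This settles the problem left open in [DGLW, 1.5].
* **Theorem B** gives the realization over $\mathbb Z[v,v^{-1}]$, together with the stabilization property.
* **Theorem C** gives the bar involution and the canonical bases.

Our operators $L^\pm,C$ are modelled on Olshanski's matrix presentation of $U$. The idea of treating the columns of $A$ as tensor factors comes from [DLZ], and quantum symmetric algebras of type Q appear in [CW, BDK]. The form of the basis in Theorem B follows [Fu].

## 2. Setting

Put $\mathbb K=\mathbb Q(v)$, $\mathcal Z=\mathbb Z[v,v^{-1}]$, $z=v-v^{-1}$ and $[m]=(v^m-v^{-m})/z$. We write ${m\brack p}$ for the symmetric Gaussian binomial, $[m]_{v^2}=[2m]/[2]$, and $X^{(p)}=X^p/[p]!$.

### Matrices

Let $\Xi$ be the set of pairs $A=(A^0|A^1)$ of $n\times n$ matrices with $a^0_{ik}\in\mathbb N$ and $a^1_{ik}\in\{0,1\}$. Put $a_{ik}=a^0_{ik}+a^1_{ik}$. Let $\operatorname{ro}A$ and $\operatorname{co}A$ be the vectors of row sums and column sums of $(a_{ik})$. The parity of $A$ is that of $\sum a^1_{ik}$.

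Let $\Xi_r\subset\Xi$ be the subset with $\sum a_{ik}=r$, and $\Xi^\pm\subset\Xi$ the subset where $A^0$ has zero diagonal. Write $A+\lambda=(A^0+\operatorname{diag}\lambda\,|A^1)$, and put $\widetilde\Xi=\{A+\lambda: A\in\Xi^\pm,\lambda\in\mathbb Z^n\}$. Matrix units are denoted $\varepsilon_{ik}$.

### Tensor space

The Hecke–Clifford superalgebra $\mathcal H_r$ over $\mathbb K$ has even generators $T_1,\dots,T_{r-1}$ satisfying the braid relations, and anticommuting odd generators $c_1,\dots,c_r$, with
$$T_k^2=zT_k+1,\quad c_k^2=-1,\quad T_kc_k=c_{k+1}T_k,\quad T_kc_l=c_lT_k\ \ (l\ne k,k+1).$$
Our $T_k$ is the $\mathcal T_k$ of [DGLW]. Let $\Lambda(n,r)=\{\lambda\in\mathbb N^n:\sum\lambda_i=r\}$. For $\lambda\in\Lambda(n,r)$ put
$$e_\lambda=\sum_{w\in\mathfrak S_\lambda}v^{\operatorname{len}w-\operatorname{len}w_\lambda}T_w,\qquad M_r=\bigoplus_\lambda e_\lambda\mathcal H_r,$$
where $w_\lambda$ is the longest element of $\mathfrak S_\lambda$.

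The module $M_r$ has a basis $e_{\mathbf a}$ indexed by the words of length $r$ in the ordered alphabet
$$I=\{1<2<\dots<n<n'<\dots<2'<1'\}.$$
The vector $e_\lambda$ is the word $1^{\lambda_1}\cdots n^{\lambda_n}$. Its rearrangements are the vectors $e_\lambda T_d$, for minimal coset representatives $d$. If $\mathbf a$ is obtained from an unprimed word $\mathbf i$ by priming the positions $k_1<\dots<k_s$, then $e_{\mathbf a}=e_{\mathbf i}c_{k_1}\cdots c_{k_s}$.

Thus $M_r=V^{\otimes r}$, where $V$ has basis $e_a$ $(a\in I)$ and primed letters are odd. All our tensor products of operators are ordinary ones. Signs are written explicitly, using the parity operator $\sigma$.

The generator $T_k$ acts on positions $k,k+1$. From $c_2T_1=T_1c_1$ and $c_1c_2T_1=-T_1^{-1}c_1c_2-z$ we get, for $i<j$,
$$\begin{gathered}
e_{ij}T=e_{ji},\qquad e_{ii}T=ve_{ii},\qquad e_{ij'}T=e_{j'i},\qquad e_{ii'}T=ve_{i'i},\\
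e_{ji'}T=e_{i'j}+ze_{j'i},\qquad e_{j'i'}T=-e_{i'j'}-ze_{ji},\qquad e_{i'i'}T=-v^{-1}e_{i'i'}-ze_{ii}.
\end{gathered}\tag{1}$$
This lists $e_{ab}T$ for all $a\le b$ in $I$. The quadratic relation determines the rest.

### The Schur superalgebra

The algebra $\mathcal Q(n,r)$ is spanned by the homogeneous linear maps $\Phi:M_r\to M_r$ with $\Phi(mh)=(-1)^{|\Phi||h|}\Phi(m)h$. It has the standard basis $[A]$, $A\in\Xi_r$ ([DW2, Thm 5.3], [DGLW, Def. 3.4, Cor. 3.6]). In our notation the definition reads as follows.

Let $\mu=\operatorname{co}A$. Let $\nu=(a_{11},\dots,a_{n1},a_{12},\dots,a_{nn})$ list the entries column by column, and let $\mathbf i(A)=1^{a_{11}}\cdots n^{a_{n1}}1^{a_{12}}\cdots n^{a_{nn}}$. To each run $i^{a_{ik}}$ with $a^1_{ik}=1$, occupying positions $p+1,\dots,p+a$, attach
$$v^{a-1}c_{p+1}+v^{a-3}c_{p+2}+\dots+v^{1-a}c_{p+a}.$$
Let $o_A$ be the product of these elements from left to right. Then $[A]$ kills $e_\lambda$ for $\lambda\neq\mu$, and
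$$[A](e_\mu)=e_{\mathbf i(A)}\,o_A\sum_w v^{\operatorname{len}w-\operatorname{len}w_A}T_w.\tag{2}$$
Here $w$ runs over the minimal representatives of $\mathfrak S_\nu\backslash\mathfrak S_\mu$, and $w_A$ is the longest of them. We write $1_\mu$ for the projection onto $e_\mu\mathcal H_r$.

### The results we quote

View $\mathcal P=\mathbb K[t_1^{\pm1},\dots,t_n^{\pm1}]$ as a ring of functions on $\mathbb Z^n$, by $t_i(\lambda)=v^{\lambda_i}$. An element of $\mathcal P$ is determined by its values at *large* $\lambda$, meaning that all coordinates are large. For $A\in\Xi^\pm$, $f\in\mathcal P$ and $\mathbf j\in\mathbb Z^n$ put
$$A_f=\sum_{\lambda\in\mathbb N^n}f(\lambda)[A+\lambda]\in\prod_{r\ge1}\mathcal Q(n,r),\qquad A(\mathbf j)=A_{t^{\mathbf j}}.$$
A term of degree $r=0$ is omitted.

**(Q1)** [DGLW, Thms 1.4, 8.3, 9.3]. The algebra $U$ is generated by $K_i^{\pm1},E_h,F_h,K_{\bar n}$. It embeds in $\prod_r\mathcal Q(n,r)$, and its image has basis $\{A(\mathbf j)\}$. Under this embedding $K_i=(0|0)_{t_i}$. The elements $E_h^{(p)},F_h^{(p)},K_{\bar i},E_{\bar h},F_{\bar h}$ are the $A(\mathbf 0)$ with $A$ equal, respectively, to
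$$(p\varepsilon_{h,h+1}|0),\quad(p\varepsilon_{h+1,h}|0),\quad(0|\varepsilon_{ii}),\quad(0|\varepsilon_{h,h+1}),\quad(0|\varepsilon_{h+1,h}).$$

**(Q2)** [DGLW, Thm 8.3(1)]. There is a well-founded order $\prec^\star$ on $\Xi^\pm$ with the following property. For each $A$, some product of elements $E_h^{(p)},F_h^{(p)},K_{\bar i},E_{\bar h},F_{\bar h}$ equals $\pm v^aA(\mathbf 0)+\sum_{B\prec^\star A}B_{f_B}$, with $a\in\mathbb Z$ and $f_B\in\mathcal P$.

### The modified form

As in [L2, Ch. 23], put $\dot U=\bigoplus_{\mu\in\mathbb Z^n}U1_\mu$, where $U1_\mu=U/\sum_iU(K_i-v^{\mu_i})$. The product is $(u1_\nu)(u'1_\mu)=\delta_{\nu,\mu+\operatorname{wt}u'}\,uu'1_\mu$.

Since $A_fK_i=v^{(\operatorname{co}A)_i}A_{t_if}$, the elements
$$[A+\lambda]:=A(\mathbf 0)1_{\operatorname{co}A+\lambda}\qquad(A\in\Xi^\pm,\ \lambda\in\mathbb Z^n)$$
form a basis of $\dot U$ indexed by $\widetilde\Xi$, and
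$$A_f1_{\operatorname{co}A+\lambda}=f(\lambda)[A+\lambda].\tag{3}$$
There is a homomorphism $\pi_r:\dot U\to\mathcal Q(n,r)$ that sends $u1_\mu$ to $u1_\mu$ if $\mu\in\Lambda(n,r)$, and to $0$ otherwise. By the definition of $A(\mathbf 0)$, it sends $[A]$ to $[A]$ if $A\in\Xi_r$, and to $0$ otherwise.

## 3. The results

### Operators on one cell

Let $\mathcal F$ have basis $|m,s\rangle$, for $m\in\mathbb N$ and $s\in\{0,1\}$. Put $|-1,s\rangle=0$. Define operators on $\mathcal F$ by
$$\begin{array}{c|l|l}
 & |m,0\rangle\mapsto & |m,1\rangle\mapsto\\ \hline
\sigma & |m,0\rangle & -|m,1\rangle\\
\mathsf k & v^m|m,0\rangle & v^{m+1}|m,1\rangle\\
\mathsf g & v^m|m,0\rangle & v^{m-1}|m,1\rangle\\
\mathsf c & |m-1,1\rangle & [m+1]_{v^2}|m+1,0\rangle\\
\mathsf y_0 & [m+1]\,|m+1,0\rangle & [m+1]\,|m+1,1\rangle\\
\mathsf y_1 & |m,1\rangle & -z{m+2\brack 2}|m+2,0\rangle\\
\mathsf a_0 & |m-1,0\rangle & v|m-1,1\rangle\\
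\mathsf a_1 & 0 & v^{-m}|m,0\rangle\\
\mathsf b_0 & v^{m-1}|m-1,0\rangle & v^{m-1}|m-1,1\rangle\\
\mathsf b_1 & 0 & v^{2m}|m,0\rangle\\
\phi_\pm & 0 & zv^{\pm m}[m+1]\,|m+1,0\rangle
\end{array}$$
and put
$$\Theta_+=\begin{pmatrix}\mathsf g&\phi_+\\-\phi_+&\sigma\mathsf g\end{pmatrix},\qquad
\Theta_-=\begin{pmatrix}\mathsf g^{-1}&-\phi_-\\-\phi_-&\sigma\mathsf g^{-1}\end{pmatrix}.$$

These operators also act on the formal series $|j,s)=\sum_{m\ge0}v^{jm}|m,s\rangle$, for $j\in\mathbb Z$. Each entry of the table has the form $|m,s\rangle\mapsto(\sum_ep_ev^{em})|m+d,\tilde s\rangle$, and its coefficient vanishes for $-d\le m<0$. Reindexing the series therefore gives
$$|j,s)\longmapsto\sum_ep_e\,v^{-(j+e)d}\,|j+e,\tilde s).\tag{4}$$

### Operators on one column

On $\mathcal F^{\otimes n}$, a superscript $(i)$ means action on the $i$th factor. Put $\sigma_{>j}=\sigma^{(j+1)}\cdots\sigma^{(n)}$, and write $\sigma$ for the total parity $\sigma_{>0}$. Define
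$$\ell^\pm_{ii}=(\mathsf k^{\pm1})^{(i)},\qquad\gamma_{ii}=\mathsf c^{(i)}\sigma_{>i}.$$

For $i<j$, let $P_{ij}=(\mathsf y_0\mathsf k^{-1},\ \mathsf y_1\mathsf k^{-1})^{(i)}\,\Theta_-^{(i+1)}\cdots\Theta_-^{(j-1)}$, and define
$$\ell^+_{ij}=0,\qquad \ell^-_{ij}=-zP_{ij}\binom{\mathsf a_0}{\mathsf a_1}^{(j)},\qquad
\gamma_{ij}=P_{ij}\binom{\mathsf a_1}{\sigma\mathsf a_0}^{(j)}\sigma_{>j}.$$

For $i>j$, let $R_{ij}=\Theta_+^{(j+1)}\cdots\Theta_+^{(i-1)}\binom{\mathsf y_0}{\mathsf y_1}^{(i)}$, and define
$$\ell^-_{ij}=0,\qquad\ell^+_{ij}=z\,(\mathsf b_0,\mathsf b_1)^{(j)}R_{ij},\qquad
\gamma_{ij}=(\mathsf b_1,\mathsf b_0)^{(j)}R_{ij}\,\sigma_{>j}.$$

**Theorem A.** *There are even elements $L^\pm_{ij}$ and odd elements $C_{ij}$ of $U$, for $1\le i,j\le n$, with*
$$\begin{aligned}
K_i^{\pm1}&=L_{ii}^\pm,& E_h&=-z^{-1}L^-_{h,h+1}K_h,& F_h&=z^{-1}K_h^{-1}L^+_{h+1,h},\\
K_{\bar i}&=C_{ii},& E_{\bar h}&=C_{h,h+1}K_h,& F_{\bar h}&=K_h^{-1}C_{h+1,h},
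\end{aligned}\tag{5}$$
*whose left multiplication operators are*
$$L^\pm_{ij}=\sum\ \bigotimes_{l=1}^n\ell^\pm_{i_{l-1}i_l},\qquad
C_{ij}=\sum_{k=1}^n\sum\ \Big(\bigotimes_{l<k}\ell^-_{i_{l-1}i_l}\Big)\otimes\gamma_{i_{k-1}i_k}\otimes\Big(\bigotimes_{l>k}\sigma\ell^+_{i_{l-1}i_l}\Big).\tag{6}$$
*The unlabelled sums run over all sequences $i=i_0,i_1,\dots,i_n=j$ in $\{1,\dots,n\}$. The formulas hold in each of the following settings.*

1. *In $\mathcal Q(n,r)$, with $[A]$ identified with $\bigotimes_{k=1}^n\bigotimes_{i=1}^n|a^0_{ik},a^1_{ik}\rangle$.*
2. *In $U$, with $A(\mathbf j)$ identified with the same tensor, except that the factor in cell $(k,k)$ is $|j_k,a^1_{kk})$.*
3. *In $\dot U$, with $[A]$ as in 1, except that in the diagonal cells $m$ ranges over $\mathbb Z$ and no vector is set to zero.*

After the $2\times2$ matrix products are expanded, each term of (6) sends $[A]$ to an explicit multiple of one basis element. For $C_{nn}$ only the constant sequence contributes, and we recover formula (4) of [DGLW, 1.4]. The other odd generators can need exponentially many terms; see Example 4.4.

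Let $U_{\mathcal Z}$ be Lusztig's form [DW1, DLZ]. It is the $\mathcal Z$-algebra generated by $K_i^{\pm1}$, ${K_i\brack p}$, $E_h^{(p)}$, $F_h^{(p)}$, $K_{\bar i}$, $E_{\bar h}$, $F_{\bar h}$. Put $\dot U_{\mathcal Z}=\sum_\mu U_{\mathcal Z}1_\mu$.

Let $\mathcal P_{\mathcal Z}\subset\mathcal P$ be the $\mathcal Z$-algebra generated by the $t_i^{\pm1}$ and the functions ${\lambda_i\brack p}$. It has the basis $t^\delta\prod_i{\lambda_i\brack p_i}$, for $\delta\in\{0,1\}^n$ and $p\in\mathbb N^n$ [L1, 2.14].

**Theorem B.** *We have $U_{\mathcal Z}=\bigoplus_{A\in\Xi^\pm}\{A_f:f\in\mathcal P_{\mathcal Z}\}$. Hence $U_{\mathcal Z}$ has the $\mathcal Z$-basis*
$$\sum_{\lambda\in\mathbb N^n}v^{\delta\cdot\lambda}\prod_i{\lambda_i\brack p_i}\,[A+\lambda]\qquad(A\in\Xi^\pm,\ \delta\in\{0,1\}^n,\ p\in\mathbb N^n),$$
*and $\dot U_{\mathcal Z}$ has the $\mathcal Z$-basis $[A]$, $A\in\widetilde\Xi$. For $A,B\in\widetilde\Xi$ there are finitely many $D\in\widetilde\Xi$ and $f_D\in\mathcal P_{\mathcal Z}$ such that*
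$$[B+\lambda][A+\lambda]=\sum_Df_D(\lambda)[D+\lambda]\qquad\text{for all }\lambda\in\mathbb Z^n.$$

The canonical basis needs a new normalization and a new order. For $A\in\widetilde\Xi$ put
$$\eta(A)=\sum_{i,k}a^1_{ik}\Big(\sum_{l>k}a_{il}-\sum_{j>i}a_{jk}\Big),\qquad\langle A\rangle=v^{\eta(A)}[A],$$
$$N_{i,k}(A)=\sum_{l\le k}\Big(\sum_{j\ge i}a^0_{jl}+\sum_{j}a^1_{jl}\Big),\qquad N_{i',k}(A)=\sum_{l\le k}\sum_{j\le i}a^1_{jl}.$$
Write $B\le A$ if $A$ and $B$ have the same row sums, column sums and parity, and $N_{a,k}(B)\le N_{a,k}(A)$ for all $a\in I$ and all $k$. This is a partial order, because the array $N(A)$ determines $A$.

**Theorem C.**

1. *There is a unique ring involution $\psi$ of $U$ that sends $v\mapsto v^{-1}$ and $K_i\mapsto K_i^{-1}$ and fixes $E_h,F_h,K_{\bar n}$. It preserves $U_{\mathcal Z}$, and it acts on $\dot U_{\mathcal Z}$ by $\psi(u1_\mu)=\psi(u)1_\mu$.*
2. *For $A\in\widetilde\Xi$, the set $\{B:B\le A\}$ is finite, and $\psi\langle A\rangle\in\langle A\rangle+\sum_{B<A}\mathcal Z\langle B\rangle$.*
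3. *There is a unique $\psi$-fixed element $b_A\in\langle A\rangle+\sum_{B<A}v^{-1}\mathbb Z[v^{-1}]\langle B\rangle$. The $b_A$ form a $\mathcal Z$-basis of $\dot U_{\mathcal Z}$.*
4. *We have $\pi_r(b_A)=0$ for $A\notin\Xi_r$. The elements $\pi_r(b_A)$, $A\in\Xi_r$, form a basis of $\mathcal Q_{\mathcal Z}(n,r):=\bigoplus_{A\in\Xi_r}\mathcal Z[A]$, characterized there by the conditions in 3.*
5. *The basis $\{b_A\}$ contains all $E_h^{(p)}1_\mu$, $F_h^{(p)}1_\mu$ and $K_{\bar n}1_\mu$. The $b_A$ with $A^1=0$ are the canonical basis of modified quantum $\mathfrak{gl}_n$ from [BLM, §4].*

We make no claim about positivity, or about compatibility with simple quotient modules.

## 4. Proof of Theorem A

### The standard basis is a basis of pure tensors

Let $S=\bigoplus_dS_d$ be the quotient of the tensor algebra of $V$ by the ideal generated by $V^{\otimes2}(T-v)$. Let $x_i$ and $\xi_i$ be the images of $e_i$ and $e_{i'}$. By (1), for $i<j$,
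$$\begin{gathered}
x_jx_i=vx_ix_j,\qquad\xi_jx_i=vx_i\xi_j,\qquad\xi_ix_i=x_i\xi_i,\qquad\xi_i^2=-\tfrac z{[2]}x_i^2,\\
x_j\xi_i=v^{-1}\xi_ix_j+zx_i\xi_j,\qquad\xi_j\xi_i=-v^{-1}\xi_i\xi_j-zx_ix_j.
\end{gathered}\tag{7}$$

Let $p_\mu:M_r\to S_{\mu_1}\otimes\dots\otimes S_{\mu_n}$ be the projection. Its kernel is $\sum_{s_k\in\mathfrak S_\mu}M_r(T_k-v)$, so its target is a left $\mathcal Q(n,r)$-module. Put
$$x^{(A)}=\bigotimes_{k=1}^nx_1^{(a^0_{1k})}\xi_1^{a^1_{1k}}\cdots x_n^{(a^0_{nk})}\xi_n^{a^1_{nk}}.$$

**Lemma 4.1.** *The map $\Phi\mapsto p_\mu(\Phi(e_\mu))/\prod_k[\mu_k]!$ is an isomorphism of left modules $\mathcal Q(n,r)1_\mu\to S_{\mu_1}\otimes\dots\otimes S_{\mu_n}$. It sends $[A]$ to $x^{(A)}$.*

*Proof.* The module $e_\mu\mathcal H_r$ is induced from the character $T_k\mapsto v$ of the Hecke algebra of $\mathfrak S_\mu$. So evaluation at $e_\mu$ identifies $\mathcal Q(n,r)1_\mu$ with the corresponding eigenspace in $M_r$. That Hecke algebra is semisimple over $\mathbb K$, so $p_\mu$ maps the eigenspace isomorphically onto its target.

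Now apply $p_\mu$ to (2). The sum over $w$ becomes the scalar
$$\sum_wv^{2\operatorname{len}w-\operatorname{len}w_A}=\prod_k[\mu_k]!\Big/\prod_{i,k}[a_{ik}]!.$$
A run of length $a=a_{ik}$ contributes $x_i^a$ if $a^1_{ik}=0$, and $[a]x_i^{a-1}\xi_i$ if $a^1_{ik}=1$. Multiplying these gives the claim. ∎

Taking $\mu=(d,0,\dots,0)$ shows that the ordered monomials form a basis of $S$. Identify the subalgebra $\mathcal F_i=\langle x_i,\xi_i\rangle$ with $\mathcal F$ by $x_i^{(m)}\xi_i^s=|m,s\rangle$. Then $S=\mathcal F_1\cdots\mathcal F_n\cong\mathcal F^{\otimes n}$, and $\mathsf y_0,\mathsf y_1$ are multiplication by $x,\xi$.

### Operators on tensor space

Let $u_{ij}\in\operatorname{End}V$ send $e_j\mapsto e_i$ and $e_{j'}\mapsto e_{i'}$, and kill the other basis vectors. Let $J$ exchange $e_i$ and $e_{i'}$ for all $i$. On $V$ put
$$L^\pm_{ii}=1+(v^{\pm1}-1)u_{ii},\qquad L^+_{ij}=zu_{ij}\ (i>j),\qquad L^-_{ij}=-zu_{ij}\ (i<j),\qquad C_{ij}=Ju_{ij}.$$
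The remaining $L^\pm_{ij}$ are zero. In degree $0$ put $L^\pm_{ij}=\delta_{ij}$ and $C_{ij}=0$. Extend to the tensor algebra by
$$L^\pm_{ij}(fg)=\sum_kL^\pm_{ik}(f)L^\pm_{kj}(g),\qquad
C_{ij}(fg)=\sum_k\big(L^-_{ik}(f)C_{kj}(g)+C_{ik}(f)\,\sigma L^+_{kj}(g)\big).\tag{8}$$
This is consistent, since it is the matrix product rule for $\left(\begin{smallmatrix}L^-&C\\0&\sigma L^+\end{smallmatrix}\right)$. By triangularity, $L_{ii}^\pm=K_i^{\pm1}$.

**Lemma 4.2.** *On $M_r$, the operators $L^\pm_{ij}$ and $C_{ij}$ belong to $\mathcal Q(n,r)$.*

*Proof.* The operators $L^\pm_{ij}$ act only on the underlying unprimed word, so they commute with the $c_k$. The operator $C_{ij}$ is a sum over positions $k$ of an operator on the underlying word followed by $J_k=1^{\otimes(k-1)}\otimes J\otimes\sigma^{\otimes(r-k)}$. For an unprimed word $\mathbf i$ and a Clifford monomial $c$ we have $J_k(e_{\mathbf i}c)=(-1)^{|c|}e_{\mathbf i}c_kc$. Hence $C_{ij}$ anticommutes with the right action of each Clifford generator.

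Since $\mathcal H_r$ is spanned by the elements $T_wc$, it remains to prove commutation with the $T_k$ on the span of the unprimed words. Let $m$ lie in that span. We claim that in $M_{r+1}$
$$\sum_jL^\pm_{ij}m\otimes e_j=(e_i\otimes m)T_1^{\pm1}\cdots T_r^{\pm1},\qquad\sum_jC_{ij}m\otimes e_j=(e_i\otimes m)Y,$$
where
$$Y=\sum_{k=1}^rT_1^{-1}\cdots T_{k-1}^{-1}\,c_k\,T_{k+1}\cdots T_r.$$
For $r=1$ this follows from (1) and the identity $\sum_ju_{ij}e_l\otimes e_j=e_i\otimes e_l$. The general case follows by iterating (8).

Since $zc_k=c_kT_k-T_k^{-1}c_{k+1}$, the sum defining $Y$ telescopes:
$$zY=c_1T_1\cdots T_r-T_1^{-1}\cdots T_r^{-1}c_{r+1}.$$
For $1\le k<r$, the braid relations give $T_{k+1}X=XT_k$ when $X=T_1^{\pm1}\cdots T_r^{\pm1}$. Also $c_1$ commutes with $T_{k+1}$, and $c_{r+1}$ commutes with $T_k$. Hence $T_{k+1}Y=YT_k$. Finally use $e_i\otimes mT_k=(e_i\otimes m)T_{k+1}$ and compare the coefficients of $e_j$ in the last position. ∎

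The operators therefore descend to $S$. Rule (8) holds both for products in $S$ and for tensor products of copies of $S$.

### One column

**Lemma 4.3.** *On $S=\mathcal F^{\otimes n}$ we have $L^\pm_{ij}=\ell^\pm_{ij}$ and $C_{ij}=\gamma_{ij}$.*

*Proof.* We use $[m+1]=v^{\mp m}+v^{\pm1}[m]$ and
$$v^{-m}[m+1]+vz{m+1\brack2}=[m+1]_{v^2}.\tag{9}$$
Write $y_{i,0}=x_i$ and $y_{i,1}=\xi_i$. Rows and columns of $2\times2$ matrices are indexed by $0,1$.

*Step 1: moving one letter.* For $f\in\mathcal F_k$ we have
$$y_{i,s}f=\sum_t(\Theta_+)_{st}(f)\,y_{i,t}\quad(i>k),\qquad
fy_{i,s}=\sum_ty_{i,t}\,\Psi_{ts}(f)\quad(i<k),\tag{10}$$
where
$$\Psi=\begin{pmatrix}\mathsf k&z\mathsf c\sigma\\0&\sigma\mathsf k^{-1}\end{pmatrix}.$$
In the first formula, (7) gives the scalar matrix $vx$ for $f=x$, and the matrix $\left(\begin{smallmatrix}v^{-1}\xi&zx\\-zx&-v^{-1}\xi\end{smallmatrix}\right)$ for $f=\xi$. Multiplying these matrices gives $\Theta_+$.

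In the second formula the case $s=0$ is immediate. For $s=1$, induction gives
$$x_k^m\xi_i=v^{-m}\xi_ix_k^m+z[m]x_ix_k^{m-1}\xi_k.$$
Multiplying on the left by $\xi_k$ and using (9) gives the case $f=x^m\xi$.

*Step 2: one cell.* Induction with (8) shows that
$$L^\pm_{ik}f=\delta_{ik}f\ \text{ and }\ C_{ik}f=0\quad\text{if the monomial $f$ contains neither $x_k$ nor $\xi_k$.}\tag{11}$$
So for $f,g\in\mathcal F_j$ and $i\ne j$, rule (8) reduces to
$$\begin{aligned}
C_{jj}(fg)&=\mathsf k^{-1}(f)\,C_{jj}(g)+C_{jj}(f)\,\sigma\mathsf k(g),\\
L^\pm_{ij}(fg)&=f\,L^\pm_{ij}(g)+L^\pm_{ij}(f)\,\mathsf k^{\pm1}(g),\\
C_{ij}(fg)&=f\,C_{ij}(g)+L^-_{ij}(f)\,C_{jj}(g)+C_{ij}(f)\,\sigma\mathsf k(g).
\end{aligned}$$
We claim that for $f\in\mathcal F_j$ we have $C_{jj}f=\mathsf cf$ and
$$\begin{aligned}
L^+_{ij}f&=z\big(\mathsf b_0(f)x_i+\mathsf b_1(f)\xi_i\big),&C_{ij}f&=\mathsf b_1(f)x_i+\mathsf b_0(f)\xi_i&&(i>j),\\
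L^-_{ij}f&=-z\big(x_i\mathsf a_0(f)+\xi_i\mathsf a_1(f)\big),&C_{ij}f&=x_i\mathsf a_1(f)+\xi_i\,\sigma\mathsf a_0(f)&&(i<j).
\end{aligned}\tag{12}$$
Write $x=x_j$ and $\xi=\xi_j$. For $f=x^m$ the claims follow by induction on $m$, taking $g=x$. The only case with a cancellation is, for $i<j$,
$$C_{ij}x^{m+1}=x^m\xi_i-z[m]x_ix^{m-1}\xi+v[m]\xi_ix^m=[m+1]\xi_ix^m.$$
Next take $f=x^{(m)}$ and $g=\xi$. The images of $x^{(m)}\xi$ are:
$$\begin{array}{ll}
C_{jj}:&v^{-m}x^{(m)}x-vx^{(m-1)}\xi^2=[m+1]_{v^2}x^{(m+1)},\\[2pt]
z^{-1}L^+_{ij}\ (i>j):&x^{(m)}\xi_i+v^mx^{(m-1)}x_i\xi=v^{2m}x^{(m)}\xi_i+v^{m-1}x^{(m-1)}\xi x_i,\\[2pt]
C_{ij}\ (i>j):&x^{(m)}x_i-v^mx^{(m-1)}\xi_i\xi=v^{2m}x^{(m)}x_i+v^{m-1}x^{(m-1)}\xi\xi_i,\\[2pt]
-z^{-1}L^-_{ij}\ (i<j):&x^{(m)}\xi_i+v^{-1}x_ix^{(m-1)}\xi=v^{-m}\xi_ix^{(m)}+vx_ix^{(m-1)}\xi,\\[2pt]
C_{ij}\ (i<j):&x^{(m)}x_i-zx_ix^{(m-1)}x-v\xi_ix^{(m-1)}\xi=v^{-m}x_ix^{(m)}-v\xi_ix^{(m-1)}\xi.
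\end{array}$$
This proves the claims.

*Step 3: an ordered monomial.* Apply an operator with indices $(i,j)$ to $f_1\cdots f_n$, where $f_k\in\mathcal F_k$. By (11), the factors with $k>j$ are unchanged, except that they contribute the sign $\sigma_{>j}$ to $C_{ij}$. By (11) and the triangularity of $L^\pm$, the factors with $k<\min(i,j)$ are unchanged.

If $i\ge j$, the operator therefore acts only on $f_j$, as in Step 2. For $i>j$, move the new letter to the right through $f_{j+1},\dots,f_{i-1}$ by (10), and multiply it into $f_i$. This gives $\ell^+_{ij}$ and $\gamma_{ij}$.

For $i<j$, let $X$ be $L^-$ or $C$. Suppose that $k<j$, that $g=f_{k+1}\cdots f_j$, and that
$$X_{ij}g=\sum_sy_{i,s}g_s\quad\text{for all }i\le k,$$
with $g_s\in\mathcal F_{k+1}\cdots\mathcal F_j$ independent of $i$. This holds for $k=j-1$ by (12). For $i<k$, formulas (8) and (10)–(12) give
$$X_{ij}(f_kg)=f_kX_{ij}g+L^-_{ik}(f_k)X_{kj}g=\sum_{s,t}y_{i,t}\,(\Psi_{ts}-z\mathsf y_s\mathsf a_t)(f_k)\,g_s.$$
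The table and (9) give
$$\mathsf k-z\mathsf y_0\mathsf a_0=\mathsf g^{-1},\qquad
z\mathsf c\sigma-z\mathsf y_1\mathsf a_0=-\phi_-=-z\mathsf y_0\mathsf a_1,\qquad
\sigma\mathsf k^{-1}-z\mathsf y_1\mathsf a_1=\sigma\mathsf g^{-1}.$$
So the matrix acting on $f_k$ is $\Theta_-$, and we may continue by downward induction on $k$. At $k=i$ we have $X_{ij}(f_ig)=\mathsf k^{-1}(f_i)X_{ij}g$. This gives $\ell^-_{ij}$ and $\gamma_{ij}$. ∎

### Completion of the proof

Lemmas 4.1–4.3 and rule (8) prove (6) in $\mathcal Q(n,r)$.

Regard $L^\pm_{ij}$ and $C_{ij}$ as elements of $\prod_r\mathcal Q(n,r)$. By its definition, $A(\mathbf j)$ is the tensor described in setting 2. The omitted degree $0$ term plays no role, because (6) preserves degree. By (4), the operators (6) send $A(\mathbf j)$ to a finite combination of elements $B(\mathbf j')$. Applying them to $1=(0|0)(\mathbf 0)$ and using (Q1) shows that $L^\pm_{ij},C_{ij}\in U$. This proves (6) in $U$.

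To prove (5), apply (6) to $1_\mu=x_1^{(\mu_1)}\otimes\dots\otimes x_n^{(\mu_n)}$. By (11) and triangularity, only one term survives when $|i-j|\le1$. Writing $\mu$ for $\operatorname{diag}\mu$, we get
$$\begin{aligned}
L^-_{h,h+1}1_\mu&=-zv^{-\mu_h}[\mu-\varepsilon_{h+1,h+1}+\varepsilon_{h,h+1}|0],&
C_{h,h+1}1_\mu&=v^{-\mu_h}[\mu-\varepsilon_{h+1,h+1}|\varepsilon_{h,h+1}],\\
L^+_{h+1,h}1_\mu&=zv^{\mu_h-1}[\mu-\varepsilon_{hh}+\varepsilon_{h+1,h}|0],&
C_{h+1,h}1_\mu&=v^{\mu_h-1}[\mu-\varepsilon_{hh}|\varepsilon_{h+1,h}],
\end{aligned}$$
and $C_{ii}1_\mu=[\mu-\varepsilon_{ii}|\varepsilon_{ii}]$. Comparison with (Q1) gives (5).

Finally, let $u\in U$ and $A\in\Xi^\pm$, and write $uA(\mathbf 0)=\sum_BB_{f_B}$. By (3), in $\dot U$,
$$u[A+\lambda]=\sum_Bf_B(\lambda_B)[B+\lambda_B],\qquad\lambda_B=\lambda+\operatorname{co}A-\operatorname{co}B.\tag{13}$$
Take $u=L^\pm_{ij}$ or $C_{ij}$. Both the coefficients in (13) and those given by (6) belong to $\mathcal P$ as functions of $\lambda$. They agree for large $\lambda$, as we see by applying $\pi_r$. Hence they agree for all $\lambda$. This proves Theorem A. ∎

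**Example 4.4.** Let $A=(W|0)$, where $W$ is the antidiagonal permutation matrix, so that $[A]=x_n\otimes\dots\otimes x_1$. Then $K_{\bar1}[A]$ has exactly $2^n-1$ terms.

Indeed, by (11) the index in (6) can change to $d$ only at the factor $x_d$. The constant sequence gives one term. Every other contributing sequence takes the successive values $1,d_1,\dots,d_p,1$, with $d_1>\dots>d_p>1$. The operator $\gamma$ occurs at its first or second change, with coefficient $z^p$ or $-z^p$ respectively. The resulting matrices are distinct, so there are $1+2(2^{n-1}-1)$ terms.

## 5. Proof of Theorem B

Let $M_{r,\mathcal Z}$ be the $\mathcal Z$-span of the words.

**Lemma 5.1** (cf. [DGLW, Cor. 3.6]). *$\mathcal Q_{\mathcal Z}(n,r)$ consists of the elements of $\mathcal Q(n,r)$ that preserve $M_{r,\mathcal Z}$.*

*Proof.* By (2), each $[A]$ preserves $M_{r,\mathcal Z}$. For the converse, cut words into blocks of lengths $\mu_1,\dots,\mu_n$. Let $\mathbf a^\circ(A)$ be the word whose $k$th block has $a^0_{ik}$ letters $i$ and $a^1_{ik}$ letters $i'$, arranged in the order $n',n,\dots,1',1$.

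Moving a Clifford monomial past $T_w$ permutes its indices, up to terms with shorter $T_u$. So in (2), only the leading term for $w=w_A$ gives words whose underlying letters weakly decrease in each block. Hence the coefficient of $\mathbf a^\circ(A)$ in $[B](e_\mu)$ is a unit of $\mathcal Z$ if $B=A$, and is zero otherwise. The converse follows. ∎

Call $f\in\mathcal P$ *pure* if $f\in t^\delta\mathbb K[t_1^{\pm2},\dots,t_n^{\pm2}]$ for some $\delta$. The ring $\mathcal P_{\mathcal Z}$ is spanned by pure elements, and its elements take values in $\mathcal Z$.

**Lemma 5.2.** *A pure $f$ with $f(\lambda)\in\mathcal Z$ for all large $\lambda$ lies in $\mathcal P_{\mathcal Z}$. In particular, $\mathcal P_{\mathcal Z}$ is invariant under translations of $\mathbb Z^n$.*

*Proof.* After multiplying by a monomial, assume $f\in\mathbb K[t_1^2,\dots,t_n^2]$. Suppose $f(\lambda)\in\mathcal Z$ whenever all $\lambda_i\ge N$. The functions
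$$g_p(\lambda)=\prod_iv^{p_i\lambda_i}{\lambda_i-N\brack p_i}\qquad(p\in\mathbb N^n)$$
form a basis of this polynomial ring and take values in $\mathcal Z$. For $q\in\mathbb N^n$, the value of $g_p$ at $(N+q_i)_i$ is zero unless $p\le q$ componentwise, and it is a unit if $p=q$. By induction on $p$, the coefficients of $f$ in this basis lie in $\mathcal Z$. So $f$ is $\mathcal Z$-valued everywhere. Repeating the argument with $N=0$ gives $f\in\mathcal P_{\mathcal Z}$. ∎

Purity cannot be dropped, as $(t_1-1)/(v-1)$ shows. We therefore need a grading. Let $\epsilon_i$ be the standard basis of $(\mathbb Z/2)^n$.

**Lemma 5.3.** *The rule*
$$\deg A(\mathbf j)=\sum_i(j_i+a^1_{ii})\epsilon_i+\sum_{i<k}a_{ik}(\epsilon_i+\epsilon_k)\tag{14}$$
*defines an algebra grading of $U$ by $(\mathbb Z/2)^n$.*

*Proof.* Put $\tilde{\mathsf k}=\mathsf k^{(h)}(\mathsf k^{-1})^{(h+1)}$. By Theorem A,
$$\begin{aligned}
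E_h&=\sum_{k,s}1^{\otimes(k-1)}\otimes\mathsf y_s^{(h)}\mathsf a_s^{(h+1)}\otimes\tilde{\mathsf k}^{\otimes(n-k)},\\
F_h&=\sum_{k,s}(\tilde{\mathsf k}^{-1})^{\otimes(k-1)}\otimes(\mathsf k^{-1}\mathsf b_s)^{(h)}\mathsf y_s^{(h+1)}\otimes1^{\otimes(n-k)}.
\end{aligned}$$
By (4), the operators $\mathsf k^{\pm1},\mathsf c,\mathsf y_0,\mathsf y_1,\mathsf b_0,\mathsf b_1$ change the parity of $j+s$ in $|j,s)$. The operators $\sigma,\mathsf a_0,\mathsf a_1$ preserve it.

Put $\alpha=\epsilon_h+\epsilon_{h+1}$. A term of $E_h$ changes only the first sum in (14) if $k\le h$, and only the second if $k>h$. In both cases the change is $\alpha$. A term of $F_h$ changes neither sum if $k\le h$, and changes both by $\alpha$ if $k>h$.

So $E_h$ acts with degree $\alpha$, and $F_h$ with degree $0$. In the same way, $K_i^{\pm1}$ acts with degree $\epsilon_i$, and $K_{\bar n}$ with degree $\epsilon_n$. These elements generate $U$, and $\deg1=0$. ∎

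*Proof of Theorem B.* Let $U'=\bigoplus_A\{A_f:f\in\mathcal P_{\mathcal Z}\}$. If $\sum_AA_{f_A}$ is homogeneous for (14), then every $f_A$ is pure. By Lemma 5.2,
$$U'\text{ is spanned by the homogeneous elements of }U\cap\prod_r\mathcal Q_{\mathcal Z}(n,r).\tag{15}$$
By Lemmas 5.1 and 5.3, $U'$ is a subalgebra. It contains the generators of $U_{\mathcal Z}$ by (Q1). Hence $U_{\mathcal Z}\subseteq U'$.

Conversely, $U_{\mathcal Z}$ contains $(0|0)_f$ for all $f\in\mathcal P_{\mathcal Z}$. We have $A(\mathbf 0)\,(0|0)_f=A_g$, where $g(\lambda)=f(\lambda+\operatorname{co}A)$. By translation invariance, if $A(\mathbf 0)\in U_{\mathcal Z}$ then $A_f\in U_{\mathcal Z}$ for all $f\in\mathcal P_{\mathcal Z}$.

The product in (Q2) lies in $U_{\mathcal Z}\subseteq U'$, so its coefficients $f_B$ lie in $\mathcal P_{\mathcal Z}$. Induction along $\prec^\star$ now gives $A(\mathbf 0)\in U_{\mathcal Z}$ for every $A$. Thus $U_{\mathcal Z}=U'$. The statements about $\dot U_{\mathcal Z}$ follow from (3) and (13). ∎

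## 6. Proof of Theorem C

### The involution on tensor space

The assignment $v\mapsto v^{-1}$, $T_k\mapsto T_{r-k}^{-1}$, $c_k\mapsto c_{r+1-k}$ preserves the relations of $\mathcal H_r$. Call the resulting ring automorphism $\rho$, and put $\psi(h)=T_{w_0}\rho(h)T_{w_0}^{-1}$, where $w_0$ is the longest element of $\mathfrak S_r$.

We have $T_{w_0}T_{r-k}=T_kT_{w_0}$. Also $T_{w_0}c_1=c_rT_{w_0}$, because $T_{w_0}=T_{r-1}\cdots T_1T_u$ with $u\in\langle s_2,\dots,s_{r-1}\rangle$. Therefore
$$\psi(T_k)=T_k^{-1},\qquad\psi(c_r)=c_r.$$
The $T_k$ and $c_r$ generate $\mathcal H_r$, so $\psi$ is an involution.

It fixes each $e_\lambda$, so it acts on $M_r$, preserving parity and $M_{r,\mathcal Z}$. Define $\psi$ on $\mathcal Q(n,r)$ by $\Phi\mapsto\psi\circ\Phi\circ\psi$. By Lemma 5.1, this ring involution preserves $\mathcal Q_{\mathcal Z}(n,r)$.

To prove triangularity we use the Bruhat order of type $B_r$. Identify words with vectors in $\mathbb Z^r$ by $i\mapsto n+1-i$ and $i'\mapsto-(n+1-i)$. The simple reflection $s_k$, for $k<r$, swaps adjacent letters, and $s_r$ primes or unprimes the last letter. The words $1^{\lambda_1}\cdots n^{\lambda_n}$ are the dominant ones.

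On each orbit, the Bruhat order is generated by the relations $\mathbf as_\beta<\mathbf a$, for positive roots $\beta$ with $(\mathbf a,\beta)<0$. We use the following standard consequence of the subword property [BB, Ch. 2]:
$$\mathbf b<\mathbf a<\mathbf as_k\quad\Longrightarrow\quad\mathbf bs_k<\mathbf as_k.\tag{16}$$

Let $M_{<\mathbf a}$ and $M_{\le\mathbf a}$ be the $\mathcal Z$-spans of the words below $\mathbf a$. Let $\kappa(\mathbf a)$ be the number of pairs $k<l$ such that $a_k=i'$ and $a_l\in\{i,i'\}$ for some $i$. Put $\hat e_{\mathbf a}=v^{\kappa(\mathbf a)}e_{\mathbf a}$.

**Lemma 6.1.** $\psi(\hat e_{\mathbf a})\in\hat e_{\mathbf a}+M_{<\mathbf a}$.

*Proof.* Put $G_k=T_k$ for $k<r$, and $G_r=c_r$. We first show:

(a) if $\mathbf a<\mathbf as_k$, then $\hat e_{\mathbf a}G_k\in\pm\hat e_{\mathbf as_k}+M_{<\mathbf as_k}$;

(b) for every $\mathbf a$, we have $e_{\mathbf a}G_k\in M_{\le\max(\mathbf a,\mathbf as_k)}$.

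For $k=r$ we have $e_{\mathbf a}c_r=\pm e_{\mathbf as_r}$, and $\kappa$ is unchanged. So both statements hold.

Let $k<r$. Then $\mathbf a<\mathbf as_k$ means $a_k<a_{k+1}$. Such a swap changes $\kappa$ only for $ii'\to i'i$. There it adds $1$, which matches the factor $v$ in (1).

Three formulas in (1) have a second term. In each, the second word arises from the first by the reflection $(p,q)\mapsto(-q,-p)$ in positions $k,k+1$, with $p+q<0$. So the second word is lower. This proves (a), and also (b) when $a_k\le a_{k+1}$.

If $a_k>a_{k+1}$, then (1) expresses $e_{\mathbf a}$ as a $\mathcal Z$-combination of $e_{\mathbf as_k}T_k$ and at most one word $\mathbf d<\mathbf a$. That word also satisfies $d_k>d_{k+1}$. So (b) follows from $T_k^2=zT_k+1$ and induction.

We now prove the lemma by induction on the Bruhat order. Dominant words are fixed by $\psi$. Otherwise write $\mathbf a=\mathbf ds_k$ with $\mathbf d<\mathbf a$. By induction, $M_{<\mathbf a}$ is $\psi$-stable. By (b) and (16), $M_{<\mathbf d}G_k\subseteq M_{<\mathbf a}$. Since $\psi(G_k)-G_k\in\{-z,0\}$, we get
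$$\psi(\hat e_{\mathbf d}G_k)\equiv\hat e_{\mathbf d}G_k\pmod{M_{<\mathbf a}}.$$
Now apply (a). ∎

### Triangularity in the Schur superalgebra

**Lemma 6.2.** *In $\mathcal Q(n,r)$ we have $\psi\langle A\rangle\in\langle A\rangle+\sum_{B<A}\mathcal Z\langle B\rangle$.*

*Proof.* The coefficients lie in $\mathcal Z$ because $\psi$ preserves $\mathcal Q_{\mathcal Z}(n,r)$. So we may work over $\mathbb K$. Let $\mu=\operatorname{co}A$. Since $\psi(T_k-v)=T_k-v$, the involution $\psi$ descends along $p_\mu$. The isomorphism of Lemma 4.1 commutes with $\psi$.

Cut a word $\mathbf b$ into blocks of lengths $\mu_1,\dots,\mu_n$. Let $N_{a,k}(\mathbf b)$ be the number of letters $\ge a$ in its first $k$ blocks. Let $\mathbf a$ be the word whose $k$th block is weakly increasing in $I$ and has $a^0_{ik}$ letters $i$ and $a^1_{ik}$ letters $i'$. Then $N(\mathbf a)=N(A)$. Let $S_{<A}$ be the span of the $x^{(B)}$ with $B<A$.

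*Lower words.* A lowering reflection either swaps two letters so that the smaller comes first, or replaces letters by smaller ones. So $\mathbf b<\mathbf a$ implies $N(\mathbf b)\le N(A)$. Equality is impossible, since a word with $N(\mathbf b)=N(A)$ is a rearrangement of $\mathbf a$ within blocks, and is therefore $\ge\mathbf a$.

Each term on the right of a relation in (7) either rearranges the two letters or replaces them by smaller ones. So $p_\mu(e_{\mathbf b})$ is a combination of $x^{(B)}$ with $N(B)\le N(\mathbf b)$. Row sums and parity are preserved by $\psi$ and by (7). Lemma 6.1 now gives
$$\psi\big(p_\mu(\hat e_{\mathbf a})\big)\equiv p_\mu(\hat e_{\mathbf a})\pmod{S_{<A}}.\tag{17}$$

*The leading term.* To order a block of $\mathbf a$, we move each $\xi_i$ to the left past all $x_j$ and $\xi_j$ with $j>i$. By (7), each move contributes $\pm v^{-1}$ modulo $S_{<A}$. Also $\kappa(\mathbf a)=\sum_{i,k}a^1_{ik}\sum_{l>k}a_{il}$. Hence
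$$p_\mu(\hat e_{\mathbf a})\equiv\pm\prod_{i,k}[a^0_{ik}]!\;v^{\eta(A)}x^{(A)}\pmod{S_{<A}}.$$
The factorials are $\psi$-fixed, and $S_{<A}$ is $\psi$-stable by induction. So (17) proves the lemma. ∎

### The order on $\widetilde\Xi$

Let $B\le A$ in $\widetilde\Xi$. For $i>k$, the sum $N_{i,k}$ contains no diagonal entry of the even matrix. So $0\le b^0_{ik}\le N_{i,k}(A)$. For each $s$ we also have
$$\sum_{i\le s<k}b_{ik}-\sum_{k\le s<i}b_{ik}=\sum_{i\le s}(\operatorname{ro}A-\operatorname{co}A)_i.\tag{18}$$
This bounds the entries above the diagonal. The column sums then determine the diagonal of $B^0$. Hence $\{B:B\le A\}$ is finite.

The following matrices have $\eta=0$ and are minimal:
$$(p\varepsilon_{h,h+1}|0)+\lambda,\qquad(p\varepsilon_{h+1,h}|0)+\lambda,\qquad(0|\varepsilon_{nn})+\lambda.\tag{19}$$
To see minimality, let $A$ be one of them and let $B\le A$. The inequalities for $N_{i',k}$, together with parity, force $B^1=A^1$. The inequalities for $N_{i,k}$ with $i>k$ force $B^0$ to vanish below the diagonal, except for $b^0_{h+1,h}\le p$ in the second case. Then (18) forces $B=A$.

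### Completion of the proof

*Part 1.* By Lemma 6.2, $\psi$ fixes the basis elements of $\mathcal Q(n,r)$ of the form (19), including those with $p=0$. So the componentwise involution of $\prod_r\mathcal Q(n,r)$ fixes $E_h,F_h,K_{\bar n}$ and inverts each $K_i$. These elements generate $U$. Hence $\psi$ restricts to $U$ and is uniquely determined there. It preserves the grading (14), so it preserves $U_{\mathcal Z}$ by (15). It also preserves each left ideal $\sum_iU(K_i-v^{\mu_i})$. Thus it acts on $\dot U_{\mathcal Z}$, and it commutes with every $\pi_r$.

*Part 2.* Finiteness was proved above. For $A\in\Xi^\pm$, write $\psi(A(\mathbf 0))=\sum_BB_{f_B}$ with $f_B\in\mathcal P_{\mathcal Z}$. By (3), with $\lambda_B$ as in (13),
$$\psi[A+\lambda]=\sum_Bf_B(\lambda_B)[B+\lambda_B]\qquad(\lambda\in\mathbb Z^n).$$
The functions $N_{a,k}$ are linear, so the condition $B+\lambda_B\le A+\lambda$ does not depend on $\lambda$. If it fails, Lemma 6.2 shows that $f_B$ vanishes at all large $\lambda$. Then $f_B=0$.

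Lemma 6.2 also gives $f_A(\lambda)=v^{2\eta(A+\lambda)}$ for large $\lambda$. The function $\eta(A+\lambda)$ is affine in $\lambda$, so both sides belong to $\mathcal P$. They therefore agree for all $\lambda$.

*Part 3.* By part 2, $\psi$ is an antilinear involution, unitriangular on a basis indexed by a poset with finite lower sets. Lusztig's lemma [L2, 24.2.1] says that in this situation the elements $b_A$ exist and are unique. They form a basis by unitriangularity.

*Part 4.* Lemma 6.2 and Lusztig's lemma give the corresponding basis $b_A^{(r)}$ of $\mathcal Q_{\mathcal Z}(n,r)$. Put $b_A^{(r)}=0$ for $A\notin\Xi_r$. The difference $\pi_r(b_A)-b_A^{(r)}$ is $\psi$-fixed and lies in $\sum_Bv^{-1}\mathbb Z[v^{-1}]\langle B\rangle$. If it were nonzero, the coefficient of a maximal $B$ in its support would be a nonzero element of $v^{-1}\mathbb Z[v^{-1}]$ fixed by $v\mapsto v^{-1}$. So the difference is zero.

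*Part 5.* The first assertion follows from the minimality of the matrices (19). If $A^1=0$, then $\eta(A)=0$, and every $B\le A$ has $B^1=0$. By (2), such $[A]\in\mathcal Q(n,r)$ are the standard basis elements of the ordinary $v$-Schur algebra, and $\psi$ restricts to its usual bar involution. Structure constants and bar coefficients in $\dot U$ are determined by their values at large diagonals. So these $[A]$ span the stabilized algebra of [BLM, §4], with the same involution. Uniqueness identifies the two canonical bases. ∎

**Example 6.3.** Let $n=2$ and $\mu=(a,b+1)$. Put $A=(0|\varepsilon_{12})+(a,b)$ and $B=(\varepsilon_{12}|\varepsilon_{22})+(a,b-1)$, so that $\eta(A)=-b$ and $\eta(B)=0$. Theorem A gives
$$K_{\bar2}E_11_\mu=[B],\qquad E_1K_{\bar2}1_\mu=v^{-b}[A]+v[B].$$
Hence $b_B=[B]$ and
$$b_A=\langle A\rangle-v^{-1}\langle B\rangle=(E_1K_{\bar2}-[2]K_{\bar2}E_1)1_\mu.$$
The coefficient of $[A]$ in $\psi[A]$ is $v^{-2b}$. So the standard basis of [DGLW] must indeed be renormalized.
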